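# Bursts, Quenching and Coherence Resonance in Coupled Thermoacoustic Oscillators under Colored Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations of two coupled Rijke tubes indicate that noise erodes amplitude death (AD), and that its influence weakens and levels off as its correlation time grows. We determine the response of this model for all correlation times. The analysis covers networks with time-delay and dissipative coupling, and retains the nonlinear heat release law, the delays and all ten acoustic modes. For weak Ornstein–Uhlenbeck forcing of amplitude σ and correlation time τ_c, we prove that the mean square pressure about a globally stable AD state is of order σ² + s⁻¹exp(−const/s²), where s² = σ²(1+τ_c). The upper and lower bounds differ only in their constants and by one logarithm. The plateau seen in simulations is thus the first of three regimes. In the second, colored noise is stronger than white noise by an unbounded factor. In the third, it disables the heaters, and AD holds even without coupling. We also prove that the coherence factor, measured at a fixed frequency resolution, has a resonance at σ = τ_c^(−1/2), up to logarithms, when τ_c is large.

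**Keywords:** Thermoacoustic Instability, Rijke Tube, Colored Noise, Amplitude Death, Coherence Resonance, Stochastic Delay Equations

## 1 Introduction

Feedback between sound and heat release can drive a combustor into damaging limit-cycle oscillations (LCO). The Rijke tube with Heckl's form of King's law is a standard model of this instability [1, 2]. Coupling two tubes can stabilize their quiescent state, an effect called amplitude death (AD) [3, 4]. Under white noise, oscillations of small amplitude persist inside the AD region [5]. Noise can also make the response most coherent at an intermediate forcing level. This coherence resonance (CR) has been observed near Hopf bifurcations in lasers and in combustors [6, 7].

Combustion noise is correlated in time. Bonciolini et al. [8] compared white and colored noise of equal power in a band around the acoustic frequency. For a weakly damped mode, they found that color acts through the spectral density at that frequency. Stochastic averaging has also been applied to rings of oscillators [9] and to delay equations near instability [10]. These analyses concern noise that decorrelates quickly compared with the oscillation amplitude.

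Slow forcing can act differently. Waugh and Juniper [11] found numerically that pink noise triggers a bistable Rijke tube more readily than white noise. Fluctuating growth rates and slowly varying parameters are known to cause bursts [12, 13]. In control theory, an added signal can stabilize a loop by changing the effective gain of its nonlinearity [14]. These ideas motivate the mechanism studied below.

The closest work is that of Rai et al. [15], who simulated two coupled tubes under band-normalized Ornstein–Uhlenbeck (OU) noise with correlation times of up to five acoustic periods. They found that noise shrinks the AD region, that white and short-correlated noise are the most effective, and that CR occurs for each color tested. They left an analytical description open.

In this work, we bound the stationary response of their model from above and below, uniformly in the correlation time and without averaging or linearization. The results recover the reported plateau in the weak-noise limit. They also show that the reported trends reverse at longer correlation times, and they give a proof of CR in that range. Section 2 sets out the model, Section 3 states and discusses the results, and Section 4 concludes. The proofs are in Appendices A–D.

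## 2 Methodology

### 2.1 Coupled Rijke Tubes

We take $n\ge1$ tubes with the parameters of [15]: ten Galerkin modes, heater position $1/4$ and thermal lag $t_f=1/5$. The velocity at the heater of tube $m$ is $u^m=\sum_j a_j\eta_j^m$, and

$$
\begin{aligned}
\ddot\eta_j^m+d_j^m\dot\eta_j^m+(\omega_j^m)^2\eta_j^m={}&-Kb_jF\big(u^m(t-t_f)\big)+\xi^m(t)\\
&+\sum_{l\ne m}\Big\{K_d^{ml}(\dot\eta_j^l-\dot\eta_j^m)+K_\tau^{ml}\big[\dot\eta_j^l(t-\tau^{ml})-\dot\eta_j^m\big]\Big\}.
\end{aligned}\tag{1}
$$

Here $K>0$ is the heater power, $a_j=\cos(j\pi/4)$, $b_j=j\pi\sin(j\pi/4)$, and

$$F(u)=\sqrt{|u+1/3|}-\sqrt{1/3}.$$

The frequencies and dampings are $\omega_j^m=\rho_m j\pi$ and $d_j^m=\rho_m d_j$, where $d_j=0.1j^2+0.06\sqrt j$. The detuning ratios $\rho_m>0$ are arbitrary, with $\rho_1=1$.

The coupling strengths and delays are nonnegative and symmetric in $m,l$. We write $k_m=\sum_{l\neq m}(K_d^{ml}+K_\tau^{ml})$. The case $n=2$ is the system of [15].

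### 2.2 Colored Noise Model

The forcings are independent stationary OU processes,

$$
d\xi^m=-\frac{\xi^m}{\tau_c}dt+q\,dW^m,\qquad q=\frac{\sigma\sqrt{\Gamma_0D}}{\tau_c},\qquad
D=\frac{\tau_c(\omega_+-\omega_-)}{\arctan\omega_+\tau_c-\arctan\omega_-\tau_c}.
$$

The band $[\omega_-,\omega_+]=[1.3,5.2]$ has relative width $1.2$ and is centered at $\omega_0=2\pi/T_0=3.25$. The spectral density of $\xi^m$ is

$$\frac{\sigma^2\Gamma_0}{2\pi}\,r(\omega,\tau_c),\qquad r(\omega,\tau_c)=\frac{D}{1+\omega^2\tau_c^2}.\tag{2}$$

White noise corresponds to $\tau_c=0$ and $r=1$. As in [15], $\Gamma_0$ is chosen so that white noise with $\sigma=1$ drives an isolated, unheated tube to the reference limit-cycle level $P_{\rm LCO}$.

The normalization fixes the power inside the band, but the power near zero frequency grows with $\tau_c$. The resulting slow offset of the heater velocity is measured by

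$$s=\sigma\sqrt{1+\tau_c}.$$

### 2.3 Response Measures

A *stationary response* is a solution of (1) on the whole time axis that is jointly stationary with the noise, has finite second moments, and is independent of future increments of $W$. Such responses exist, and they describe the long-time ensemble averages from any initial history (Appendix A). Our results hold for every stationary response.

Let $p$ be the vector with entries $\gamma M\dot\eta_j^m/(j\pi\sqrt{2n})$, where $\gamma$ is the specific heat ratio and $M$ the Mach number. Then $|p|^2$ is the squared pressure averaged over the ducts. We put

$$P'_{\rm rms}=\|p\|,\qquad \|X\|^2=\mathbb E|X(0)|^2,$$

and we use the same average in the calibration of $\Gamma_0$.

Two Gaussian responses to the same noise serve for comparison. The response $p_{\rm cold}$ is obtained by setting $K=0$. The response $p_{\rm lin}$ is obtained by replacing $F(u)$ with $F'(0)u$, when that linear system is stable.

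We say that **global AD** holds if, without noise, the zero state is linearly stable and attracts every solution. Positive constants $c,C$ may depend on the network and on $K$, but never on $\sigma$ or $\tau_c$.

## 3 Results and Discussion

### 3.1 Stochastic amplitude response

**Theorem 1.** *Suppose that all $k_m\le1$. There are $\sigma_0,c,C>0$ such that, for $0<\sigma\le\sigma_0$ and every $\tau_c\ge0$,*

$$(P'_{\rm rms})^2\ \ge\ c\left[\sigma^2+\frac{e^{-C/s^2}}{s\ln(1/\sigma)}\right].\tag{3}$$

*If $s\ge1$, or if global AD holds, then also*

$$(P'_{\rm rms})^2\ \le\ C\left[\sigma^2+\frac{e^{-c/s^2}}{s}\right].\tag{4}$$

Global AD can be verified at the heater power $K=0.8$ used in [15].

**Proposition 1.** *Two identical tubes with $K_d=0$, $K_\tau=0.8$ and $\tau=0.5$ are in global AD for every $K\le0.8$.*

Under global AD, Theorem 1 gives

$$P'_{\rm rms}\le C\sigma\quad\text{for }\tau_c=0,\qquad\qquad P'_{\rm rms}\ge\frac{c}{\sqrt{\ln(1/\sigma)}}\quad\text{for }\tau_c=\sigma^{-2}.$$

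White noise is therefore not the most effective color. At equal band power, the response to colored noise exceeds it by a factor that diverges as $\sigma\to0$.

The mechanism is a drift of the heater gain $KF'(u)$ with the slow velocity offset. This gain is large near $u=-1/3$, where the tube becomes unstable, and it vanishes as $|u|\to\infty$. The second term in (3) and (4) reflects the probability that a Gaussian offset of size $s$ lies in the unstable window. When this probability is small, the response is nearly Gaussian.

**Theorem 2.** *For arbitrary coupling strengths and each $\delta>0$, there are $c_\delta,C_\delta>0$ with the following properties.*

*(a) For all $\sigma>0$ and $\tau_c\ge0$,*
$$\|p-p_{\rm cold}\|\le\delta\sigma+C_\delta\sqrt{(1+\sigma)/s}.$$
*The constant is uniform over bounded sets of coupling strengths and delays.*

*(b) If global AD holds and $s\le1$, then*
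$$\|p-p_{\rm lin}\|\le\delta\sigma+C_\delta e^{-c_\delta/s^2}.$$

For a network in global AD with $k_m\le1$, the two theorems give three regimes as $\sigma\to0$. We write $\ell=\ln(1/\sigma)$.

| Regime | Correlation time | Response |
|---|---|---|
| Linear | $\tau_c\ll\sigma^{-2}/\ell$ | $p=p_{\rm lin}+o(\sigma)$ |
| Bursting | $\sigma^{-2}/\ell\ll\tau_c\ll\sigma^{-6}/\ell^2$ | $P'_{\rm rms}/\sigma\to\infty$ |
| Quenched | $\tau_c\gg\sigma^{-6}$ | $p=p_{\rm cold}+o(\sigma)$ |

The spectrum of $p_{\rm lin}$ is its white-noise spectrum multiplied by $r(\omega,\tau_c)$, whatever the coupling. This agrees with the rule of [8]. Formula (2) gives the following values.

| $\tau_c/T_0$ | 0 | 0.1 | 0.5 | 1 | 2 | 5 | $\infty$ |
|---|---|---|---|---|---|---|---|
| $r(\omega_0,\tau_c)$ | 1 | 0.998 | 0.729 | 0.666 | 0.647 | 0.641 | 0.640 |

These values show the pattern reported in [15]: the first two colors are nearly equivalent, and the response levels off beyond $\tau_c\approx T_0$. Theorem 1 shows that the plateau ends at $\tau_c$ of order $\sigma^{-2}/\ell$.

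### 3.2 Extent of the AD region

In the presence of noise, [15] identifies AD by the criterion $P'_{\rm rms}\le0.2P_{\rm LCO}$.

**Corollary 1.** *Take identical tubes, any heater power, and any bounded set of coupling strengths and delays. For each $\sigma>0$, uniformly over that set,*

$$\limsup_{\tau_c\to\infty}P'_{\rm rms}\le\frac{2.6}{\pi}\,\sigma P_{\rm LCO}.$$

*If $\sigma\le0.24$, the whole set satisfies the AD criterion for all sufficiently large $\tau_c$.*

This covers the amplitudes $\sigma=0.05$, $0.1$ and $0.2$ of [15], and it includes zero coupling. Noise with a long enough memory therefore enlarges the AD region until it fills the whole $(\tau,K_\tau)$ map.

### 3.3 Coherence Factor

The coherence factor is $\beta=H_pf_p/\Delta f$ [6, 15]. We evaluate it at a fixed resolution. Choose a compact band of positive frequencies and divide it into equal bins. Let $H_p$ be the largest bin average of the spectrum of $p$, and let $f_p$ be the center of that bin. The width $\Delta f$ may be any estimate lying between one bin width and the width of the band.

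**Theorem 3.** *Suppose that all $k_m\le1$ and that global AD holds. There is a $\Lambda$ such that, for any fixed band containing $[1/(2\Lambda),\Lambda]$, any fixed resolution and all large $\tau_c$,*

$$\lim_{\sigma\to0}\beta(\sigma)=0,\qquad \beta(\tau_c^{-1/2})\ge\frac{c}{\ln\tau_c},\qquad \beta(\tau_c^{-1/6})\le C\tau_c^{-1/3}.$$

*Every $\sigma\le\tau_c^{-1/6}$ with $\beta(\sigma)\ge\beta(\tau_c^{-1/2})$ satisfies*

$$\frac{c}{\sqrt{\tau_c\ln\ln\tau_c}}\le\sigma\le\frac{C\ln\tau_c}{\sqrt{\tau_c}}.$$

*For every fixed $\tau_c\ge0$, $\beta\to\infty$ as $\sigma\to\infty$.*

Thus $\beta$ rises to a peak, falls by an arbitrarily large factor, and rises again. The peak moves to weaker noise as $\tau_c$ grows, which is the direction reported in [15] for $\tau_c>T_0$. It is a local maximum only. At a fixed resolution the resonance is one of spectral height, and we make no claim about line narrowing.

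## 4 Conclusions

We have determined, up to constants and one logarithm, how the weak-noise response of coupled Rijke tubes in global AD depends on the correlation time. Color acts through the spectral density at the acoustic frequencies and through a slow offset of the heater velocity. The first effect produces a plateau. The second produces bursts, coherence resonance and finally quenching. The exponents are the same for time-delay and dissipative coupling and for any number of tubes.

We have not computed the constants, so the theorems do not locate the crossovers at a particular value such as $\sigma=0.2$. They also do not compare CR peak heights for $\tau_c\lesssim T_0$. The quenched regime requires large velocity offsets, for which the physical accuracy of the model would need separate study. Whether the logarithm in (3) can be removed remains open.

## Appendix A: Basic estimates

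**The unheated network.** Define $Y(\lambda)$ by $Y_{mm}=k_m$ and $Y_{ml}=-K_d^{ml}-K_\tau^{ml}e^{-\lambda\tau^{ml}}$. The impulse response $G_j$ of mode $j$ at $K=0$ has Laplace transform

$$\hat G_j(\lambda)=\big[\lambda^2+\lambda(\mathsf d_j+Y(\lambda))+\Omega_j^2\big]^{-1},$$

where $\mathsf d_j=\operatorname{diag}(d_j^m)$ and $\Omega_j=\operatorname{diag}(\omega_j^m)$.

For $\operatorname{Re}\lambda\ge0$, diagonal dominance gives $\operatorname{Re}x^*Yx\ge0$. Hence $\lambda+\mathsf d_j+Y+\Omega_j^2/\lambda$ has positive definite Hermitian part when $\lambda\neq0$. Since $\lambda=0$ is not a characteristic root either, all roots have negative real part. The standard estimate for retarded equations [16] gives

$$|G_j(t)|+|G_j'(t)|\le Ce^{-2\mu t},\qquad G_j(0)=0,\quad G_j'(0+)=I,$$

for some $\mu>0$. By continuity of the characteristic matrix, $C$ and $\mu$ can be chosen uniformly on compact sets of coupling parameters.

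**Stationary responses.** We repeatedly use

$$|F(u)-F(u')|\le|u-u'|^{1/2}.\tag{5}$$

Because $t_f>0$, the method of steps gives a unique solution of (1), which depends continuously on the initial history. Variation of constants and (5) bound all its moments uniformly in time. The equation then bounds the moments of its increments, so the laws of the history segments are tight. By the Krylov–Bogoliubov argument, every limit point of the time-averaged laws is a stationary response, and the second moments converge along with the laws.

Every stationary response satisfies

$$u=u_0-Kh*F(u),\qquad u_0=h_0*\xi,\tag{6}$$

where $h_0=\sum_ja_jG_j$, $h=\sum_ja_jb_jG_j(\cdot-t_f)$, and $F$ acts componentwise. The integrals of $h_0$ and $h$ are diagonal matrices with entries $\alpha_m=\alpha_1/\rho_m^2$ and $\vartheta_m=\vartheta_1/\rho_m^2$, where

$$\alpha_1=\sum_j\frac{a_j}{j^2\pi^2}=0.058\ldots,\qquad \vartheta_1=\frac{1-\frac13+\frac15-\frac17+\frac19}{2\pi}=0.13288\ldots$$

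**The noise.** Since $1/D$ is the band average of $1/(1+\omega^2\tau_c^2)$,

$$1+\omega_-^2\tau_c^2\le D\le1+\omega_+^2\tau_c^2.\tag{7}$$

Thus $r\le\max(1,\omega_+^2/\omega^2)$. In a stable linear network, the transfer function from $\xi$ to $p$ is bounded by $C|\omega|/(1+\omega^2)$. Its pressure therefore has norm at most $C\sigma$, for all $\tau_c$.

Inequality (7) also gives $\|u_0\|\le Cs$. For $\tau_c\ge1$, it shows that $q$ is comparable to $\sigma$ and that the standard deviation $s_\xi$ of $\xi^m$ is comparable to $s$.

Solve the OU equation forward and, by reversibility, backward from time zero. Integration by parts gives

$$|\xi(t)-\xi(0)|\le\frac{|t|\,|\xi(0)|}{\tau_c}+2q\max_{|t'|\le|t|}|B(t')|\qquad(t\in\mathbb R),\tag{8}$$

where $B$ is a two-sided Brownian motion independent of $\xi(0)$.

**The slow offset.** Put $\Psi_m(u)=u+K\vartheta_mF(u)$, and measure the recent variation of a signal by

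$$[x]_t=\int_0^\infty e^{-\mu t'}|x(t-t')-x(t)|\,dt'.$$

**Lemma 1.** *For $\tau_c>0$, almost surely and for all $t$ and $m$,*

$$[u]_t\le C(1+[\xi]_t),\qquad |\dot u(t)|+|\Psi_m(u^m(t))-\alpha_m\xi^m(t)|\le C\big([\xi]_t+[u]_t^{1/2}\big).$$

*Proof.* These quantities are finite by stationarity. If $|k(t)|\le Ce^{-2\mu t}$, then subtracting the constant $x(t)$ from $x$ gives

$$\Big|(k*x)(t)-\Big(\int k\Big)x(t)\Big|+[k*x]_t\le C[x]_t.$$

By (5) and the Cauchy–Schwarz inequality, $[F(u)]_t\le C[u]_t^{1/2}$. Equation (6) now yields $[u]_t\le C[\xi]_t+C[u]_t^{1/2}$, which proves the first bound. The second follows from (6) and its derivative, since $h_0'$ and $h'$ have zero integral. ∎

## Appendix B: Gaussian regimes and the upper bound

**Lemma 2.** *Suppose that the network with $KF(u)$ replaced by $gu$ is stable, and let $p_g$ be its pressure. Write $KF(u)=gu+F_1(u)+F_2(u)$, where $F_1$ has Lipschitz constant $\varepsilon$. If $\varepsilon$ is small enough, then*

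$$\|p-p_g\|\le C\big(\varepsilon\sigma+\|F_2(u)\|\big).$$

*Proof.* We have $p-p_g=k*(F_1(u)+F_2(u))$. The kernel $k$ is the derivative of an impulse response that vanishes at zero, so it decays exponentially and has zero integral. Since $\|u(\cdot-t)-u\|\le t\|\dot u\|$,

$$\|k*F_1(u)\|\le\varepsilon\|\dot u\|\int_0^\infty t|k(t)|\,dt.$$

Also $\|k*F_2(u)\|\le C\|F_2(u)\|$ and $\|\dot u\|\le C\|p-p_g\|+C\sigma$. For small $\varepsilon$, the term $C\varepsilon\|p-p_g\|$ is absorbed on the left. ∎

**Proof of Theorem 2(a).** For $L\ge1$, take $g=0$ and

$$F_1(u)=K\sqrt{\max(|u+1/3|,L)}-K/\sqrt3.$$

Its Lipschitz constant is $K/(2\sqrt L)$. The remainder $F_2$ is bounded by $K\sqrt L$ and vanishes for $|u+1/3|>L$. By Lemma 2 with $L$ large, it suffices to prove

$$\mathbb P\big(|u^m(0)+1/3|\le L\big)\le C(L+\sigma)/s.\tag{9}$$

For bounded $\tau_c$ this is trivial, because $\sigma/s$ is bounded below. For large $\tau_c$, Lemma 1 and (8) show that the event in (9) implies

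$$|\xi^m(0)|\le C\big(L+|\xi(0)|/\tau_c+Z\big),$$

where $Z$ is independent of $\xi(0)$ and $\mathbb EZ\le C\sigma$. Absorb $C|\xi^m(0)|/\tau_c$ on the left. This leaves $|\xi^m(0)|\le C(L+Z')$, with $Z'$ independent of $\xi^m(0)$ and $\mathbb EZ'\le C\sigma$. The density of $\xi^m(0)$ is at most $C/s$, so (9) follows. ∎

**Proof of Theorem 2(b).** Let $\langle x\rangle_t=\int_0^\infty e^{-\mu t'}|x(t-t')|\,dt'$ and $X=\langle u_0\rangle_0+|u_0(0)|$. We claim that for each $\varepsilon>0$ there is an $\varepsilon'>0$ such that, for solutions of (6) with $\langle u\rangle_0<\infty$,

$$X\le\varepsilon'\quad\Longrightarrow\quad|u(0)|\le\varepsilon.\tag{10}$$

For $z=u-u_0$ and $t\le0$, (5) and (6) give

$$|z(t)|+|\dot z(t)|\le C\langle u\rangle_t^{1/2}\le Ce^{\mu|t|/2}\langle u\rangle_0^{1/2}.$$

Hence $\langle u\rangle_0\le X+C\langle u\rangle_0^{1/2}$.

If (10) fails, there is a sequence with $X\to0$ and $|u(0)|>\varepsilon$. By the Arzelà–Ascoli theorem and dominated convergence, a subsequence of $z$ converges locally uniformly and in $\langle\cdot\rangle_0$. Its limit satisfies $\bar u=-Kh*F(\bar u)$ and $|\bar u(0)|\ge\varepsilon$. The estimate above, based at any time $t\le 0$, gives $\langle\bar u\rangle_t\le C\langle\bar u\rangle_t^{1/2}$, so $\bar u$ is bounded.

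Thus $\bar u$ comes from a bounded noise-free solution on $(-\infty,0]$, whose history segments form a precompact set. A stable, globally attracting equilibrium attracts compact sets uniformly. This forces $\bar u=0$, a contradiction, and proves (10).

Since $u_0$ is Gaussian, Minkowski's inequality gives $(\mathbb EX^k)^{1/k}\le C\sqrt k\,s$ for all $k\ge1$. With (10), this yields

$$\mathbb P(|u(0)|>\varepsilon)\le C_\varepsilon e^{-c_\varepsilon/s^2}.$$

Now take $g=KF'(0)$. Let $F_1$ equal $KF(u)-gu$ on $[-\varepsilon,\varepsilon]$, extended continuously by constants. Its Lipschitz constant is $O(\varepsilon)$, and $|F_2(u)|\le C(1+|u|)\mathbf 1_{|u|>\varepsilon}$. For $s\le1$, (5) and (6) give $\mathbb E|u|^4\le C$. Hence $\|F_2(u)\|\le C\,\mathbb P(|u(0)|>\varepsilon)^{1/4}$, and Lemma 2 completes the proof. ∎

The upper bound (4) follows from part (a) when $s\ge1$ and from part (b) when $s\le1$.

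**Proof of Corollary 1.** For identical tubes, at $\lambda=i\omega$,

$$\hat G_j^*-\hat G_j=2i\omega\,\hat G_j\Big(d_j+\frac{Y+Y^*}{2}\Big)\hat G_j^*.$$

Therefore $d_j(\hat G_j\hat G_j^*)_{mm}\le-\operatorname{Im}(\hat G_j)_{mm}/\omega$. By the Dirichlet integral, the right side has integral $\pi\int_0^\infty(G_j)_{mm}\,dt=\pi/(j\pi)^2$ over $\mathbb R$. Using $\omega^2r\le D/\tau_c^2$, we find at $K=0$ that

$$\mathbb E(\dot\eta_j^m)^2\le\frac{\sigma^2D}{\tau_c^2j^2\pi^2}\cdot\frac{\Gamma_0}{2d_j}.$$

The last factor is the variance of $\dot\eta_j$ in the calibration of $\Gamma_0$. Summing over the modes gives $\|p_{\rm cold}\|\le\sigma P_{\rm LCO}\sqrt D/(\pi\tau_c)$ for every coupling. Since $D/\tau_c^2\to\omega_-\omega_+=2.6^2$, Theorem 2(a) gives the limit. Finally, $0.24\times2.6/\pi<0.2$. ∎

## Appendix C: Stability analysis

**Lemma 3.** *If all $k_m\le1$, there are $g_0$ and $\lambda_0$ such that*

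$$0<g_0\vartheta_1<1+\sqrt2,\qquad\operatorname{Re}\lambda_0>0,\qquad1+g_0\hat h_{11}(\lambda_0)=0,\qquad(\hat h_0)_{11}(\lambda_0)\ne0.$$

*Proof.* The absolute row and column sums of $Y(i\omega)-I$ are at most 1, so its norm is at most 1. Let $\omega>0$ and $x=\hat G_j(i\omega)e_1$. For $m\ge2$ we have $(Yx)_m=-\Delta_mx_m$ with $\operatorname{Re}\Delta_m=d_j^m>0$, and so $|(Yx-x)_m|\ge|x_m|$. It follows that $|(Yx-x)_1|\le|x_1|$. The first row then gives

$$(\hat G_j)_{11}=\frac1{Z_j},\qquad Z_j=j^2\pi^2-\omega^2+i\omega(d_j+y_j),\qquad|y_j-1|\le1.$$

Put $\theta=\omega/5$. Since $a_jb_j=\frac{j\pi}2\sin\frac{j\pi}2$,

$$\hat h_{11}(i\omega)=\frac\pi2\Phi,\qquad\Phi=e^{-i\theta}\Big(\frac1{Z_1}+R\Big),\qquad R=-\frac3{Z_3}+\frac5{Z_5}-\frac7{Z_7}+\frac9{Z_9}.\tag{11}$$

For $0\le\omega\le4.6$ we have

$$j^2\pi^2-25.76\le\operatorname{Re}Z_j\le j^2\pi^2+0.25,\qquad0\le\operatorname{Im}Z_j\le4.6(d_j+2).$$

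These inequalities give the following enclosures.

| $j$ | $\operatorname{Re}(j/Z_j)$ | $-\operatorname{Im}(j/Z_j)$ |
|---|---|---|
| 3 | [0.0328, 0.0477] | [0, 0.0106] |
| 5 | [0.0200, 0.0227] | [0, 0.0022] |
| 7 | [0.0143, 0.0153] | [0, 0.0011] |
| 9 | [0.0112, 0.0117] | [0, 0.0008] |

Hence

$$\operatorname{Re}R\in[-0.032,-0.012],\qquad\operatorname{Im}R\in[-0.003,0.012],\qquad|R|<0.035.\tag{12}$$

The number $Z_1e^{i\theta}$ lies in the disc of radius $\omega$ about $z_0=(\pi^2-\omega^2+1.16i\omega)e^{i\theta}$.

- At $\omega=3$, $\operatorname{Im}z_0>3.36$ and $|z_0|^2<12.87$. Inverting the disc gives $\operatorname{Im}(e^{-i\theta}/Z_1)\le(3-\operatorname{Im}z_0)/(|z_0|^2-9)<-0.09$. So $\operatorname{Im}\Phi<0$.
- At $\omega=4.6$, $\operatorname{Im}z_0<-5.7$, so $\operatorname{Im}(e^{-i\theta}/Z_1)>0$. Also $\operatorname{Im}(e^{-i\theta}R)>0$ by (12). So $\operatorname{Im}\Phi>0$.

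We next show that $\Phi$ avoids the ray $[-0.0351,\infty)$ for $3\le\omega\le4.6$. Suppose it lies on that ray, and write $1/Z_1=\Phi e^{i\theta}-R$. If $\Phi\le0$, the real and imaginary parts of $1/Z_1$ have moduli at most $0.032$ and $0.040$. If $\Phi>0$, then $\operatorname{Im}(1/Z_1)<0$ forces $\Phi\sin\theta<0.012$, and these moduli are at most $0.050$ and $0.012$. In both cases $|1/Z_1|<0.052$, which contradicts $|Z_1|\le|z_0|+\omega\le17.1$.

By continuity, the sign change and the avoidance of the ray persist on the segment $\lambda=\varepsilon+i\omega$ for all small $\varepsilon>0$. Each such segment contains a point $\lambda_0$ where $\hat h_{11}$ is real and less than $-0.0551$. Then

$$g_0=-1/\hat h_{11}(\lambda_0)<18.15<(1+\sqrt2)/\vartheta_1.$$

There are uncountably many such points. The analytic function $(\hat h_0)_{11}$ equals $\alpha_1\ne0$ at the origin, so it cannot vanish at all of them. ∎

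**Proof of Proposition 1.** Put $z=\sqrt{|3u+1|}$. The ratio $F(u)/u$ equals $\sqrt3/(1+z)$ for $u\ge-1/3$, and $\sqrt3(1-z)/(1+z^2)$ otherwise. It therefore lies in $[-\sqrt3(\sqrt2-1)/2,\sqrt3]$. For $K\le0.8$ this gives

$$|KF(u)-0.55u|\le0.84|u|.$$

The in-phase and anti-phase vectors diagonalize $\hat h(i\omega)$ orthogonally. Its eigenvalues $H$ have the form (11), with $y_j=0.8(1\mp e^{-i\omega/2})$. We verify the circle criterion [17]

$$0.84|H|<|1+0.55H|.\tag{13}$$

This says that $H$ lies in the open disc with real diameter $(-1/1.39,\,1/0.29)$. By conjugation it suffices to take $\omega\ge0$.

For $\omega\le4.6$, let $V=Z_1+0.95e^{-i\theta}$. Then

$$|\operatorname{Re}V-(\pi^2-\omega^2+0.95\cos\theta)|\le0.8\omega,\qquad\operatorname{Im}V\ge\omega\big(0.77-0.8|\cos(\omega/2)|\big).$$

These bounds give $\operatorname{Re}V>1.48$ on $[0,2.66]$, $\operatorname{Im}V>1.5$ on each of $[2.66,3.6]$ and $[3.6,3.9]$, and $\operatorname{Re}V<-1.5$ on $[3.9,4.6]$. Thus $|Z_1e^{i\theta}+0.95|>1.42$. By inversion, $\pi e^{-i\theta}/(2Z_1)$ lies in the disc with real diameter $(-0.663,3.343)$. By (12) the other modes add at most $0.055$, so (13) holds.

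For $\omega\ge4.6$, use $|Z_j|\ge\max\big(\omega d_j,\ |j^2\pi^2-\omega^2|-0.8\omega\big)$ in each term of (11). On the intervals $[4.6,8.3]$, $[8.3,10.5]$, $[10.5,13]$ and $[13,\infty)$, this bounds $|H|$ by $0.66$, $0.71$, $0.56$ and $0.61$. All four numbers are below $1/1.39$.

By (13), no characteristic root meets the imaginary axis as a constant gain increases from $0$ to $1.39$. The gains $KF'(0)$ and $0.55$ are therefore stable. Write (1) as a perturbation of the system with gain $0.55$. Plancherel's theorem and (13) give

$$\|u\|_{L^2(0,T)}\le C+\kappa\|u\|_{L^2(0,T)},$$

where $\kappa<1$ and $C$ depends on the initial history but not on $T$. Hence $u\in L^2(0,\infty)$, and variation of constants shows that $(\eta,\dot\eta)\to0$. ∎

## Appendix D: The lower bound and coherence resonance

**The term $\sigma^2$ in (3).** Choose $t_0\le t_f$ such that $(G_1')_{11}\ge1/2$ on $[0,t_0]$. The past up to time zero determines the heat release on this interval. Conditionally on that past, $\dot\eta_1^1(t_0)$ is therefore Gaussian. By (7) and $1-e^{-x}\ge x/(1+x)$, its kernel against $dW^1$ at lag $t$ is at least

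$$\tfrac12\sigma\sqrt{\Gamma_0D}\,(1-e^{-t/\tau_c})\ge c\sigma t,$$

including in the white-noise case. Hence $\|p\|^2\ge c\sigma^2$.

If $\tau_c<1/\sigma$, then $s^2\le2\sigma$ and $e^{-C/s^2}/s\le C's^4\le4C'\sigma^2$, so (3) is proved. Assume from now on that $\tau_c\ge1/\sigma$. Let $\Pi$ be the power of $p$ in $1/(2\Lambda)\le|\omega|\le\Lambda$. We prove, for a fixed $\Lambda$ and small $\sigma$, that

$$\Pi\ge\frac{c\,e^{-C/s^2}}{s\ln(1/\sigma)}.\tag{14}$$

This completes the proof of (3). The logarithm is the familiar escape time from an unstable equilibrium [18].

**Step 1: the unstable offset.** Take $g_0$ from Lemma 3. Choose $u_*>-1/3$ with $KF'(u_*)=g_0$, and put $y_*=\Psi_1(u_*)$.

Up to an additive constant, $\Psi_1$ equals $w+K\vartheta_1\sqrt{|w|}$, where $w=u+1/3$. This function increases for $w>0$ and is at most $(K\vartheta_1)^2/4$ for $w\le0$. Its value at $u_*$ is

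$$\frac{(K\vartheta_1)^2}{4}\cdot\frac{1+2g_0\vartheta_1}{(g_0\vartheta_1)^2}>\frac{(K\vartheta_1)^2}4,$$

because $g_0\vartheta_1<1+\sqrt2$. So $u_*$ is the only solution of $\Psi_1(u)=y_*$. Since $|\Psi_1|\to\infty$ at infinity, $\Psi_1(u)\to y_*$ forces $u\to u_*$.

**Step 2: growth for nearby gains.** Let $\bar g=\operatorname{diag}(g_0,0,\dots,0)$ and $\phi(t)=\int_0^{\min(t,1)}e^{-(t-t')/\tau_c}dt'$. We claim that there are $\delta_0,\nu,c>0$ with the following property. If $|g(t)-\bar g|\le\delta_0$, and $x$ has zero past and satisfies $x+h*(gx)=h_0*(\phi e_1)$ on $[0,T]$, then

$$1+\max_{[0,T]}|x|\ge ce^{\nu T}.\tag{15}$$

The function $\det(I+\hat h\bar g)=1+g_0\hat h_{11}$ has finitely many zeros in the right half-plane. Choose $\nu\in(0,\operatorname{Re}\lambda_0)$ so that none has real part $\nu$. Then $(I+\hat h\bar g)^{-1}$ is bounded on that line. Write $\|x\|_\nu^2=\int_0^\infty e^{-2\nu t}|x|^2dt$.

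Extend $x$ by zero beyond $T$. On $[0,\infty)$ we then have

$$x+h*(\bar gx)=h_0*(\phi e_1)-h*\big((g-\bar g)x\big)+f,\tag{16}$$

where $f$ vanishes on $[0,T]$ and $|f|\le C(1+\max|x|)$. Thus $\|f\|_\nu\le C(1+\max|x|)e^{-\nu T}$. For small $\delta_0$, Plancherel's theorem gives $\|x\|_\nu\le C(1+\|f\|_\nu)$.

The first row of $I+\hat h(\lambda_0)\bar g$ is zero. Transforming (16) at $\lambda_0$ and using the Cauchy–Schwarz inequality, we get

$$|(\hat h_0)_{11}(\lambda_0)\hat\phi(\lambda_0)|\le C\delta_0\|x\|_\nu+C\|f\|_\nu\le C\delta_0+C\|f\|_\nu.$$

Since $\hat\phi(\lambda)=(1-e^{-\lambda})/[\lambda(\lambda+1/\tau_c)]$, the left side is bounded below uniformly in $\tau_c\ge1$. For small $\delta_0$ it follows that $\|f\|_\nu\ge c$, which proves (15).

**Step 3: the solution rarely stays near the unstable state.** Put $T=(2/\nu)\ln(1/\sigma)$. Let $\mathcal S$ be the event that, throughout $[0,T]$,

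$$|u^1-u_*|\le\delta_1,\qquad|u^m+1/3|\ge1/\delta_1\ \ (m\ge2),\qquad|u(t)-u(0)|\le T.$$

Fix $\delta_1$ so small that the difference quotients of $KF$ between any two such paths lie within $\delta_0$ of $\bar g$.

With $W(0)=0$, write $W^1(t)=A\min(t,1)+\widetilde W(t)$, where $A=W^1(1)$ is standard normal and independent of $\widetilde W$. Condition on the past, on $\widetilde W$ and on the other noises. Changing $A$ to $A'$ changes $\xi^1$ by $q(A'-A)\phi$.

If both values produce paths in $\mathcal S$, then Step 2 applies to $x=(u_{A'}-u_A)/[q(A'-A)]$. For small $\sigma$ it gives

$$|A'-A|\le CTe^{-\nu T}/q\le C\sigma T.$$

The normal density is bounded, so for small $\sigma$

$$\mathbb P(\mathcal S\mid\text{past})\le1/4.\tag{17}$$

**Step 4: the noise holds the offset in the window.** For $\varepsilon\in(0,1)$, to be fixed below, define

$$\mathcal E=\big\{|\alpha_1\xi^1(0)-y_*|\le\varepsilon,\quad \varepsilon^{-1}\le\xi^m(0)\le\varepsilon^{-1}+s_\xi\ \ (m\ge2)\big\},$$

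$$\mathcal Q=\big\{|\xi(t)-\xi(0)|\le\varepsilon(1+|t|/T)\ \text{ for all }t\in\mathbb R\big\}.$$

The Gaussian density gives $\mathbb P(\mathcal E)\ge c_\varepsilon s^{-1}e^{-C_\varepsilon/s^2}$.

On $\mathcal E$ we have $T|\xi(0)|/\tau_c\le C_\varepsilon\sigma T$, which tends to zero with $\sigma$. Also $q\sqrt T\to0$. By (8) and Brownian scaling, $\mathbb P(\mathcal Q\mid\mathcal E)\ge3/4$ for small $\sigma$. With (17), this gives

$$\mathbb P\big((\mathcal E\cap\mathcal Q)\setminus\mathcal S\big)\ge\tfrac12\mathbb P(\mathcal E).\tag{18}$$

**Step 5: leaving the window requires acoustic power.** The constants $C$ in this step do not depend on $\varepsilon$. On $\mathcal Q$ we have $[\xi]_t\le C\varepsilon(1+|t|/T)$. Lemma 1 and the inequality $|\Psi_m(u)-\Psi_m(u')|\ge|u-u'|-C|u-u'|^{1/2}$ then give

$$|u(t)-u(0)|+|\dot u(t)|\le C(1+|t|/T)\qquad(t\in\mathbb R).\tag{19}$$

Let $\chi$ be a real Schwartz function whose Fourier transform equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\chi_a(t)=a\chi(at)$, $\Lambda=1/\varepsilon$, and

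$$v=(\chi_\Lambda-\chi_{1/\Lambda})*u,\qquad J_t=\int_0^\infty e^{-\mu t'}|\dot v(t-t')|\,dt'.$$

The filter passes only the band that defines $\Pi$, and $\dot u$ is a linear function of $p$. Hence $\mathbb EJ_t^2\le C\Pi$.

For $T\ge\Lambda$, (19) bounds both $u-\chi_\Lambda*u$ and the derivative of $\chi_{1/\Lambda}*u$ by $C\varepsilon(1+|t|/T)$. Therefore

$$[u]_t\le J_t/\mu+C\varepsilon\qquad(0\le t\le T).$$

Suppose that $\mathcal E\cap\mathcal Q$ occurs and that $J_t\le\varepsilon$ throughout $[0,T]$. Lemma 1 then gives, on that interval,

$$|\Psi_1(u^1)-y_*|\le C\sqrt\varepsilon,\qquad\Psi_m(u^m)\ge\alpha_m/\varepsilon-C\quad(m\ge2).$$

By Step 1, we can fix $\varepsilon$ so that these inequalities imply the first two conditions of $\mathcal S$. The third follows from (19) when $\sigma$ is small.

On the event in (18), we must therefore have $J_{t_*}>\varepsilon$ for some $t_*\in[0,T]$. Since $J_t\ge e^{-\mu}J_{t_*}$ on $[t_*,t_*+1]$,

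$$C(T+1)\Pi\ \ge\ \mathbb E\int_0^{T+1}J_t^2\,dt\ \ge\ \tfrac12e^{-2\mu}\varepsilon^2\,\mathbb P(\mathcal E).$$

This proves (14) and Theorem 1. ∎

**Proof of Theorem 3.** For a fixed band and resolution, $f_p/\Delta f$ lies between positive constants. So $\beta$ is comparable to the power in the band, and

$$c\Pi\le\beta\le C(P'_{\rm rms})^2.$$

The first three assertions follow from (4) and (14).

Suppose that $\sigma\le\tau_c^{-1/6}$ and $\beta(\sigma)\ge c/\ln\tau_c$. For large $\tau_c$, (4) requires $e^{-c/s^2}/s\ge c'/\ln\tau_c$. This gives $c(\ln\ln\tau_c)^{-1/2}\le s\le C\ln\tau_c$, which is the stated range of $\sigma$.

Finally, at fixed $\tau_c$ the band power of $p_{\rm cold}$ is a positive multiple of $\sigma^2$. Theorem 2(a) gives $\|p-p_{\rm cold}\|=o(\sigma)$ as $\sigma\to\infty$. Hence $\beta\to\infty$. ∎
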